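\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Hm}{H^{-1}_{(0)}}
\newcommand{\M}{\mathcal{M}_{m_0}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wkto}{\rightharpoonup}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}

\title[Mullins--Sekerka flow in every dimension]
{Mullins--Sekerka flow as a Hilbert space gradient flow in every dimension}
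\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hensel and Stinson proved that, in two and three dimensions, the minimizing
movements scheme for Mullins--Sekerka flow with a constant contact angle
converges to a varifold solution with a sharp energy dissipation inequality.
We remove the restriction on the dimension and strengthen the conclusion.
For every $d\geq2$, each limit point carries integral varifolds, and a single
chemical potential drives the phase, equals the mean curvature of the interface,
and appears in the sharp dissipation inequality. The velocity lies in the
tangent space generated by inner variations, which answers a question of those
authors. For $d\geq4$ the curvature belongs to $L^{(d+2)/(d-2)}$, and this
exponent is optimal among interfaces of finite slope. The proof extends
Sch\"atzle's compactness theorem, for almost minimizing boundaries and $H^1$
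potentials, to all dimensions. We do not decide whether the energies always
converge, but we obtain solutions with arbitrarily small energy defect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
This paper concerns the existence of weak solutions of the Mullins--Sekerka
equation that retain both its gradient flow structure and its pointwise
curvature condition. The equation describes the mass preserving motion of an
interface between two phases. Since components of a phase can vanish or merge,
a global theory has to allow for singular interfaces.

Luckhaus and Sturzenhecker~\cite{LS} constructed $BV$~solutions by minimizing
movements, assuming that no interfacial energy is lost in the limit.
R\"oger~\cite{R05} avoided this assumption by reading the Gibbs--Thomson law
as a pointwise identity for a generalized mean curvature; see also~\cite{AR}.
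Hensel and Stinson~\cite{HS} then incorporated a constant contact angle and a
sharp dissipation inequality of De~Giorgi type. Their solutions satisfy the
weak-strong uniqueness principle of Fischer, Hensel, Laux and Simon~\cite{FHLS}.

Two limitations remain in this theory. The first is the dimension. The results
of~\cite{R05,AR,HS} rest on a theorem of Sch\"atzle~\cite{Sch} about
hypersurfaces whose mean curvature is the trace of a function in $W^{1,p}$ with
$p>d/2$. The chemical potential lies only in $H^1$, so this requires $d\leq3$.
In higher dimensions one has Chen's varifold solutions~\cite{Chen} and the
distributional formulation of~\cite[Remark~2]{HS}, but neither provides integral
varifolds or identifies the potential with the curvature of the interface.
The second limitation is present in all dimensions. The solutions of~\cite{HS}
come with two potentials, one for the motion of the phase and one for the
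Gibbs--Thomson law, which are not shown to agree without further regularity.
Correspondingly, the velocity and the gradient of the energy are placed in two
different tangent spaces.

Theorem~\ref{thm:main} removes both limitations. Throughout, numbered references
to~\cite{HS} are to its first arXiv version. The journal version also establishes
integrality of the varifolds for $d\leq3$; see~\cite[Section~2]{FHLS}.

\subsection{The motion law and its gradient flow structure}
Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded domain with $C^2$ boundary
and inner normal $n_{\p\Omega}$. Consider a smoothly evolving phase with
indicator $\chi$, interface $\Gamma\subset\Omega$, inner normal $n$ and mean
curvature vector $Hn$. It moves by Mullins--Sekerka flow with contact angle
$\alpha$ if there is a potential $u$ such that
\begin{equation}\label{eq:MS}
\begin{aligned}
\p_t\chi&=\Delta u &&\text{in }\Omega, &\qquad
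n_{\p\Omega}\cdot\nabla u&=0 &&\text{on }\p\Omega,\\
H&=u &&\text{on }\Gamma, &
n_{\p\Omega}\cdot n&=\cos\alpha &&\text{on }\overline\Gamma\cap\p\Omega,
\end{aligned}
\end{equation}
where the first equation holds in the sense of distributions. We have set the
surface tension to one by rescaling time and the potential. After exchanging the
phases if necessary, $\alpha\in(0,\frac\pi2]$. For $m_0\in(0,|\Omega|)$ put
\[
\M:=\Big\{\chi\in BV(\Omega;\{0,1\})\colon\int_\Omega\chi\,dx=m_0\Big\},\quad
E[\chi]:=|\nabla\chi|(\Omega)+\cos\alpha\int_{\p\Omega}\chi\,d\Hd .
\]
Let $\Hm$ be the space of bounded functionals on $H^1(\Omega)$ that vanish on
constants. The weak Neumann Laplacian is given by
$\langle\Delta_Nu,\phi\rangle=-\int_\Omega\nabla u\cdot\nabla\phi\,dx$, and
$\|\Delta_Nu\|_{\Hm}:=\|\nabla u\|_{L^2}$ makes $\Hm$ a Hilbert space. Formally,
\eqref{eq:MS} is the gradient flow of $E$ on $\M$ in this metric, and
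$\frac d{dt}E[\chi]=-\|\nabla u\|_{L^2}^2$.

\section{Main results and relation to previous works}

\subsection{Weak formulation and existence result}
For $\chi\in BV(\Omega;\{0,1\})$ let $\Gamma_\chi$ be the reduced boundary of
$\{\chi=1\}$ in $\Omega$ and $n_\chi$ its inner normal. We identify $H^1$
functions with their precise representatives. These are defined $\Hd$-a.e., and
convergence in $H^1$ implies convergence $\Hd$-a.e.\ along a subsequence.

A field $B\in C^1(\overline\Omega;\R^d)$ is \emph{tangential} if
$B\cdot n_{\p\Omega}=0$ on $\p\Omega$. Let $\mathcal S_\chi$ consist of the
tangential fields with $\int_\Omega\chi\nabla\cdot B\,dx=0$, and for these set
$\langle B\cdot\nabla\chi,\phi\rangle:=-\int_\Omega\chi\nabla\cdot(\phi B)\,dx$.
The two tangent spaces of~\cite{HS} are the closure $\mathcal V_\chi$ of
$\{B\cdot\nabla\chi\colon B\in\mathcal S_\chi\}$ in $\Hm$, and the closure
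$\mathcal T_\chi\supset\mathcal V_\chi$ of the measures in $\Hm$ that are
supported in $\supp|\nabla\chi|$.

A \emph{lift} of $\chi$ consists of a finite nonnegative measure $\mu^\Omega$ on
$\overline\Omega\times\Sph$ and a measurable $g\colon\p\Omega\to[0,1]$ such that,
for all $\xi\in C^1(\overline\Omega;\R^d)$,
\begin{equation}\label{eq:lift}
\int\xi(x)\cdot p\,d\mu^\Omega(x,p)+\int_{\p\Omega}g\,\xi\cdot n_{\p\Omega}\,d\Hd
=-\int_\Omega\chi\nabla\cdot\xi\,dx .
\end{equation}
We refer to it through the oriented varifold
$\mu:=\mu^\Omega+(\cos\alpha)g\,\Hd\llcorner\p\Omega\otimes\delta_{n_{\p\Omega}}$,
with weight measure $|\mu|$, and write
\[
E[\mu]:=|\mu|(\overline\Omega),\qquad
\delta\mu(B):=\int(\Id-p\otimes p):\nabla B\,d\mu .
\]
Convergence of lifts means weak-$*$ convergence of $\mu^\Omega$ and of $g$. The
\emph{canonical lift} $\mu_\chi$ has $\mu^\Omega=|\nabla\chi|\otimes\delta_{n_\chi}$
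and $g=\chi$. By~\eqref{eq:lift}, the first moment in $p$ of any $\mu^\Omega$ is
$\nabla\chi+(\chi-g)n_{\p\Omega}\Hd\llcorner\p\Omega$. Hence
\begin{gather}
\label{eq:compat}
|\nabla\chi|\leq|\mu^\Omega|\llcorner\Omega,\qquad
|\chi-g|\,\Hd\llcorner\p\Omega\leq|\mu^\Omega|\llcorner\p\Omega,\\
\label{eq:defect}
E[\mu]-E[\chi]\geq\big(|\mu^\Omega|-|\nabla\chi|\big)(\Omega)
+(1-\cos\alpha)|\mu^\Omega|(\p\Omega)\geq0 .
\end{gather}
Thus lifts satisfy the compatibility conditions of~\cite[Definition~1]{HS}, and
$E[\mu]=E[\chi]$ only if $\mu=\mu_\chi$. A lift is \emph{integral} if the
unoriented varifold it induces in $\Omega$ is integral. We then write
$|\mu|\llcorner\Omega=\theta\Hd$. A lift satisfies the \emph{Gibbs--Thomson law
with potential} $w\in H^1(\Omega)$ if
\begin{equation}\label{eq:GT}
\delta\mu(B)=\int_\Omega\chi\nabla\cdot(wB)\,dx\qquad\text{for all tangential }B .
\end{equation}
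This identity also encodes the contact angle.

To define curvature we use Menne's theorem~\cite[Theorem~1]{Menne}: an integral
varifold $V$ of locally bounded first variation is covered, up to a
$\|V\|$-null set, by countably many $C^2$ submanifolds, and on each of them its
mean curvature vector $\mathbf H_V$ agrees $\|V\|$-a.e.\ with the classical one.
In particular, two such varifolds have the same mean curvature vector almost
everywhere on the set where both have positive density. We call this property
\emph{locality}. If $|\nabla\chi|\leq\|V\|$ for one such $V$ in $\Omega$, then
\[
H_\chi:=\mathbf H_V\cdot n_\chi\qquad\text{on }\Gamma_\chi
\]
depends only on $\chi$. It agrees with R\"oger's generalized mean
curvature~\cite{R04} whenever the latter is defined. Finally, set
\[
s_2:=\infty,\qquad s_3:=4,\qquad s_d:=\frac{d+2}{d-2}\quad\text{for }d\geq4 .
\]

\begin{definition}[Varifold solutions, after \cite{HS}]\label{def:sol}
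Let $\chi_0\in\M$ and $T_*\in(0,\infty)$. A \emph{varifold solution}
of~\eqref{eq:MS} is a pair $(\chi,(\mu_t)_{t\in(0,T_*)})$ with these properties.
\begin{itemize}[leftmargin=0.7cm]
\item[i)] \emph{(Structure)} We have
$\chi\in L^\infty(0,T_*;\M)\cap H^1(0,T_*;\Hm)$ and $\chi(0)=\chi_0$, and
$\mu_t$ is a lift of $\chi(t)$ depending measurably on $t$.
\item[ii)] \emph{(Mean curvature)} For a.e.\ $t$, the curvature $H_{\chi(t)}$
exists and lies in $L^s(|\nabla\chi(t)|)$ for all finite $s\in[1,s_d]$, and for
all tangential $B$
\begin{equation}\label{eq:firstvar}
\delta\mu_t(B)=-\int_\Omega H_{\chi(t)}\,n_{\chi(t)}\cdot B\,d|\nabla\chi(t)| .
\end{equation}
\item[iii)] \emph{(De Giorgi inequality)} We have
$\p_t\chi(t)\in\mathcal T_{\chi(t)}$ for a.e.\ $t$, and for a.e.\ $T$
\[
E[\mu_T]+\frac12\int_0^T\|\p_t\chi\|_{\Hm}^2
+|\p E[\mu_t]|_{\mathcal V_{\chi(t)}}^2\,dt\leq E[\chi_0],
\]
where $\frac12|\p E[\mu]|^2_{\mathcal V_\chi}:=\sup_{B\in\mathcal S_\chi}
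\{\delta\mu(B)-\frac12\|B\cdot\nabla\chi\|_{\Hm}^2\}$.
\end{itemize}
It is a \emph{$BV$~solution} if $\mu_t=\mu_{\chi(t)}$ for a.e.\ $t$.
\end{definition}

For $d\leq3$ the exponents are those of~\cite{HS}, and a solution with integral
lifts is a solution in the sense of~\cite[Definition~1]{HS}. The minimizing
movements approximations $\chi^h$ are recalled in Subsection~\ref{sub:scheme}.

\begin{theorem}[Existence in every dimension, with a single potential]\label{thm:main}
Let $d\geq2$, $\alpha\in(0,\frac\pi2]$, $T_*\in(0,\infty)$ and $\chi_0\in\M$.
Every sequence $h\downarrow0$ has a subsequence along which $\chi^h$ converges in
$L^1(\Omega)$, uniformly on $[0,T_*]$. For each limit point $\chi$ there are
integral lifts $\mu_t$ such that $(\chi,\mu)$ is a varifold solution. Moreover,
there is $u\in L^2(0,T_*;H^1(\Omega))$ with the following properties.
\begin{itemize}[leftmargin=0.7cm]
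\item[i)] \emph{(Single potential)} For a.e.\ $t$, the lift $\mu_t$
satisfies~\eqref{eq:GT} with potential $u(t)$, and
\[
\p_t\chi(t)=\Delta_Nu(t),\qquad
H_{\chi(t)}=u(t)\quad\Hd\text{-a.e.\ on }\Gamma_{\chi(t)} .
\]
\item[ii)] \emph{(Multiplicity)} For a.e.\ $t$ and up to $\Hd$-null sets,
$\theta_t$ is odd on $\Gamma_{\chi(t)}$, even elsewhere, and equal to one on
$\Gamma_{\chi(t)}\cap\{u(t)\neq0\}$.
\item[iii)] \emph{(Gradient flow)} For a.e.\ $t$,
\[
\p_t\chi(t)\in\mathcal V_{\chi(t)},\qquad
\|\p_t\chi(t)\|_{\Hm}=|\p E[\mu_t]|_{\mathcal V_{\chi(t)}}=\|\nabla u(t)\|_{L^2}.
\]
The function $t\mapsto E[\mu_t]$ has a representative $\En$ with
$\En(0)=E[\chi_0]$, $\En(t)\geq E[\chi(t)]$ for all $t$, and
\begin{equation}\label{eq:EDI}
\En(T)+\int_S^T\!\!\int_\Omega|\nabla u|^2\,dx\,dt\leq\En(S)
\qquad\text{for all }0\leq S<T\leq T_* .
\end{equation}
\item[iv)] \emph{(Curvature bound)} If $s\in[1,s_d]$ is finite and
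$(d,s)\neq(4,3)$, then for a.e.\ $t$
\[
\int_\Omega|H_{\chi(t)}|^s\,d|\nabla\chi(t)|
\leq C\big(1+\|\nabla u(t)\|_{L^2}\big)^{s+1},
\]
where $C$ depends only on $\Omega$, $m_0$, $s$ and an upper bound for $E[\chi_0]$.
\end{itemize}
If in addition $\int_0^{T_*}E[\chi^h]\,dt\to\int_0^{T_*}E[\chi]\,dt$, then
$(\chi,\mu)$ is a $BV$~solution.
\end{theorem}

\begin{remark}\label{rem:average}
In~\cite[Theorem~1]{HS} the varifold is a weak-$*$ limit in space-time, whereas
our $\mu_t$ is a limit at fixed time. The two have the same energy and the same
tangential first variation for a.e.\ $t$. So the space-time limit also gives a
varifold solution with properties i), iii) and iv).
\end{remark}

\subsection{Further properties of varifold solutions}\label{sub:further}
The next three results are the ingredients of Theorem~\ref{thm:main} that do not
refer to the scheme. All statements of this subsection are proved in
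Subsection~\ref{sub:proofs}.

\begin{proposition}[Trace estimates up to the boundary]\label{prop:trace}
Let $\mu$ be an integral lift of $\chi\in BV(\Omega;\{0,1\})$
satisfying~\eqref{eq:GT}, and put $K:=1+E[\mu]+\|w\|_{H^1}$. Then for all
$\phi\in H^1(\Omega)$ and all finite $s\in[1,s_d]$,
\begin{align}
\label{eq:trace1}
\int_\Omega|\phi|\,d|\nabla\chi|&\leq CK\|\phi\|_{L^2}^{1/2}\|\phi\|_{H^1}^{1/2},\\
\label{eq:traces}
\int_\Omega|\phi|^s\,d|\nabla\chi|&\leq CK\|\phi\|_{H^1}^s .
\end{align}
The constant depends only on $\Omega$ and $s$, except that in~\eqref{eq:traces}
with $(d,s)=(4,3)$ it also depends on $w$.
\end{proposition}

Call $A\subset\Omega$ \emph{almost minimizing} if there are $\Lambda,\rho>0$ such
that $P(A;\Omega)\leq P(G;\Omega)+\Lambda|A\triangle G|$ whenever $A\triangle G$
is compactly contained in the intersection of $\Omega$ with a ball of
radius~$\rho$. No uniformity of $\Lambda$ or $\rho$ is required below.

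\begin{proposition}[Stability of the pointwise Gibbs--Thomson law]\label{prop:static}
Let $\chi_k$ be the indicators of almost minimizing sets $A_k$ whose canonical
lifts satisfy~\eqref{eq:GT} with potentials $w_k$. Suppose that $\chi_k\to\chi$ in
$L^1$, $\mu_{\chi_k}\to\mu$, and $w_k\wkto w$ in $H^1(\Omega)$. Then $\mu$ is an
integral lift of $\chi$ satisfying~\eqref{eq:GT} with potential $w$. Its
multiplicity is $\Hd$-a.e.\ odd on $\Gamma_\chi$ and even elsewhere, and
\[
H_\chi=w\quad\text{and}\quad(\theta-1)w=0\qquad\Hd\text{-a.e.\ on }\Gamma_\chi .
\]
\end{proposition}

At the end of~\cite[Subsection~2.4]{HS} it is asked when
$\p_t\chi\in\mathcal V_\chi$. This always holds.

\begin{lemma}[Velocities are generated by inner variations]\label{lem:velocity}
If a curve $\chi\colon(0,T_*)\to\M$ is differentiable in $\Hm$ at $t$, then
$\p_t\chi(t)\in\mathcal V_{\chi(t)}$.
\end{lemma}

Finiteness of the slope gives no integrability beyond $s_d$. In particular, it
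does not give the exponent $s>d-1$ of R\"oger's definition when $d\geq4$, nor the
exponent $s=2$ when $d\geq7$.

\begin{proposition}[Optimality of the exponent]\label{prop:sharp}
For each $d\geq3$ there are $\chi\in BV(\Omega;\{0,1\})$ and $w\in H^1(\Omega)$
such that $\mu_\chi$ satisfies~\eqref{eq:GT}, but
$H_\chi\notin L^s(|\nabla\chi|)$ for all $s>s_d$.
\end{proposition}

Lastly, one can come arbitrarily close to a $BV$~solution without any assumption.

\begin{corollary}[Solutions with small energy defect]\label{cor:defect}
For every $\varepsilon>0$ and $\chi_0\in\M$ there is a varifold solution with
integral lifts and properties \emph{i)--iv)} of Theorem~\ref{thm:main} such that,
for a.e.\ $t$ and all tangential $B$,
\[
E[\mu_t]\leq E[\chi(t)]+\varepsilon,\qquad
\Big|\delta\mu_{\chi(t)}(B)-\int_\Omega\chi(t)\nabla\cdot(u(t)B)\,dx\Big|
\leq C(d,\alpha)\,\varepsilon\|\nabla B\|_{L^\infty}.
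\]
\end{corollary}

\subsection{On the relation to the works of Sch\"atzle and R\"oger}
For $d\leq3$, the interior part of Proposition~\ref{prop:static} is contained
in~\cite{Sch}, where almost minimality is not needed, and a form of
Proposition~\ref{prop:trace} is in~\cite{HS}. See~\cite{Bel} for related
compactness results under different hypotheses. Sch\"atzle's argument uses a
uniform bound on density ratios and a maximum principle for varifolds with
curvature in $L^s$, $s>d-1$. We need a substitute for each.

We bound the density ratios by Riesz potentials of $w$ and $\nabla w$. These may
be unbounded, but the surface measure divided by them has $(d-1)$-dimensional
growth, and Adams' inequality controls them in $L^q$ of that measure. The endpoint
in $d=4$ also uses the square term in the monotonicity formula, as
in~\cite{Simon}.

In place of the maximum principle, we enclose each approximating phase in the
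solution of an obstacle problem. This retains only the outermost sheet, whose
curvature is then compared with $H_\chi$ by locality. Such obstacle problems are
classical; see~\cite{BM,BGT}. Applying a static compactness theorem along
time-dependent subsequences is R\"oger's idea~\cite{R05}, and
Lemma~\ref{lem:velocity} refines the sign argument in Step~10 of the proof
of~\cite[Theorem~1]{HS}.

\subsection{On the energy convergence assumption}
We neither prove nor disprove that the assumption in the last sentence of
Theorem~\ref{thm:main} always holds, so the unconditional existence of
$BV$~solutions is not settled here. By item~ii), energy can be lost only through
sheets of even multiplicity, through higher multiplicity on $\{u=0\}$, or at
$\p\Omega$. The recent unconditional result of De~Gennaro and Stuvard~\cite{DS}
for mean curvature flow likewise allows hidden interfaces.
Corollary~\ref{cor:defect} is obtained by restarting the flow, an idea borrowed
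from the theory of the Euler equations~\cite{FLY}. We do not claim that its
solutions are limit points of the scheme.

\section{Existence of varifold solutions in every dimension}

\subsection{The minimizing movements scheme}\label{sub:scheme}
Let $h>0$ and $\chi^h_0:=\chi_0$. Given $\chi^h_{j-1}$, choose for
$t=(j-1)h+\tau$ with $\tau\in(0,h]$, measurably in $t$, a De~Giorgi interpolant
\[
\bar\chi^h(t)\in\argmin_{\widetilde\chi\in\M}
\Big\{E[\widetilde\chi]+\frac1{2\tau}\|\widetilde\chi-\chi^h_{j-1}\|^2_{\Hm}\Big\},
\]
and set $\chi^h_j:=\bar\chi^h(jh)$. For the same $t$ let $\chi^h(t):=\chi^h_j$,
and let $\hat\chi^h$ be the piecewise affine interpolant. All three interpolants
equal $\chi_0$ at $t=0$. Define potentials, up to constants, by
\[
\Delta_Nw^h(t)=\frac{\bar\chi^h(t)-\chi^h_{j-1}}\tau,\qquad u^h(t):=w^h(jh),
\]
so that $\p_t\hat\chi^h=\Delta_Nu^h$. We use two facts from Steps~1 and~2 of the
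proof of~\cite[Theorem~1]{HS}. They are the Euler--Lagrange equation and
De~Giorgi's estimate (cf.~\cite{AGS}), and they hold for all $d\geq2$.
\begin{itemize}[leftmargin=1cm]
\item[(D1)] The constants can be chosen so that the canonical lift of
$\bar\chi^h(t)$ satisfies~\eqref{eq:GT} with potential $w^h(t)$ for all $t>0$.
The same then holds for $\chi^h(t)$ and $u^h(t)$.
\item[(D2)] The function $\En^h(t):=E[\bar\chi^h(t)]$ is non-increasing, and
\[
\En^h(jh)+\frac12\int_{(j-1)h}^{jh}\|\nabla u^h\|_{L^2}^2+\|\nabla w^h\|_{L^2}^2\,dt
\leq\En^h((j-1)h).
\]
\end{itemize}

\subsection{Two technical auxiliary results}

\begin{lemma}\label{lem:discrete}
For $t>0$ the set $\{\bar\chi^h(t)=1\}$ is almost minimizing. Furthermore, if a
lift $\mu$ of some $\chi\in\M$ satisfies~\eqref{eq:GT} and $E[\mu]\leq E_0$, then
\begin{equation}\label{eq:multiplier}
\|w\|_{H^1}\leq C(\Omega,m_0,E_0)\big(1+\|\nabla w\|_{L^2}\big).
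\end{equation}
\end{lemma}

\begin{proof}
The operator $\Delta_N^{-1}$ is bounded on the mean-free functions in $L^\infty$.
Hence $\widetilde\chi\mapsto\|\widetilde\chi-\chi^h_{j-1}\|_{\Hm}^2$ is Lipschitz
on $\M$ with respect to the $L^1$ distance. Correcting the mass of a competitor by
a volume-fixing variation inside $\Omega$, as in
\cite[Lemma~17.21 and Example~21.3]{Maggi}, gives the first claim.

The set $\{\chi\in\M\colon|\nabla\chi|(\Omega)\leq E_0\}$ is compact in $L^1$ and
contains no constant. So there is a finite family of fields
$\xi\in C^1_c(\Omega;\R^d)$ such that each $\chi$ in this set has
$\int\chi\nabla\cdot\xi\,dx>1$ for one of them. Testing~\eqref{eq:GT} with that
field and using Poincar\'e's inequality bounds the average of $w$ as required.
\end{proof}

\begin{lemma}\label{lem:field}
There are $R_0,c,C>0$, depending only on $\Omega$, with the following property.
Let $z\in\overline\Omega$, $0<r\leq R\leq R_0$ and
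$\varrho(x):=(|x-z|^2+r^2)^{1/2}$. Then there is a tangential field $\Phi$,
vanishing outside $B_{12R}(z)$, such that $|\Phi|\leq C\varrho^{2-d}$,
$|\nabla\Phi|\leq C\varrho^{1-d}$, and on $\overline\Omega\times\Sph$
\begin{equation}\label{eq:field}
(\Id-p\otimes p):\nabla\Phi\geq r^{1-d}\mathbf 1_{B_r(z)}
+c\varrho^{d-3}(\Phi\cdot p)^2-CR^{1-d}\mathbf 1_{B_{12R}(z)} .
\end{equation}
For $d=2$ the middle term is omitted.
\end{lemma}

\begin{proof}
\textit{Step 1: The cases $B_{2R}(z)\subset\Omega$ and $z\in\p\Omega$.}
Here we allow $R\leq5R_0$ and prove the claim with $B_{2R}(z)$ in place of
$B_{12R}(z)$. Let $z=0$. In the first case put $X(x):=x$. In the second, write
$\p\Omega\cap B_{10R_0}$ as a graph $x_d=\psi(x')$ with $\psi(0)=0$ and
$\nabla\psi(0)=0$, and put
\[
X(x):=x+\big(x'\cdot\nabla\psi(x')-\psi(x')\big)e_d .
\]
This field is tangent to $\p\Omega$. In both cases $|\nabla X-\Id|\leq L|x|$ and
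$|X-x|\leq L|x|^2$ with $L=L(\Omega)$.

Let $\varphi:=\varrho^{1-d}\exp(\kappa\varrho)$ and $Q:=\Id-p\otimes p$. Wherever
$0\leq\kappa\varrho\leq\frac12$,
\begin{align*}
\frac{Q:\nabla(\varphi X)}\varphi
&=Q:\nabla X-(d-1-\kappa\varrho)\frac{x\cdot QX}{\varrho^2}\\
&\geq\frac12\,\frac{r^2+(x\cdot p)^2}{\varrho^2}+(\kappa-C_1)\varrho,
\end{align*}
with $C_1=C_1(d,L)$. Take $\kappa:=C_1+1$ and $R_0\leq1/(30\kappa)$. Since
$(X\cdot p)^2\leq2(x\cdot p)^2+2L^2\varrho^4$, it follows that on $B_{2R}$
\[
Q:\nabla(\varphi X)\geq c\varrho^{-d-1}\big(r^2+(X\cdot p)^2\big).
\]
Let $\eta\in C^1_c(B_{2R};[0,1])$ equal one on $B_R$, with $|\nabla\eta|\leq2/R$.
Then $|\nabla\eta|\,\varphi|X|\leq CR^{1-d}$, and a fixed multiple of
$\eta\varphi X$ has the required properties.

\textit{Step 2: The case $0<\delta:=\dist(z,\p\Omega)<2R$.}
Let $z'$ be a nearest boundary point, let $r':=r+2\delta$, and let $\Phi'$ be the
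field of Step~1 for $(z',r',5R)$. Its weight $\varrho'$ satisfies
$\varrho\leq\sqrt2\varrho'$, and
\[
B_{r+\delta}(z)\subset B_{r'}(z'),\qquad B_{10R}(z')\subset B_{12R}(z).
\]
If $r\geq\delta/2$, then $r'\leq5r$ and we take $\Phi:=5^{d-1}\Phi'$. Otherwise let
$\Phi''$ be the field of Step~1 for $(z,r,\delta/2)$. As $r'\leq3\delta$, its error
term $C\delta^{1-d}\mathbf 1_{B_\delta(z)}$ is at most
$N(r')^{1-d}\mathbf 1_{B_{r'}(z')}$ for some $N=N(\Omega)$. We take
$\Phi:=\Phi''+N\Phi'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The proof has five steps. It uses Propositions~\ref{prop:trace}
and~\ref{prop:static} and Lemma~\ref{lem:velocity}, whose proofs do not depend
on it.

\textit{Step 1: Compactness.}
Minimality gives $\|\bar\chi^h(t)-\chi^h_{j-1}\|_{\Hm}^2\leq2hE[\chi_0]$, so the
three interpolants differ by $O(\sqrt h)$ in $\Hm$. By (D2), $\hat\chi^h$ is
bounded in $H^1(0,T_*;\Hm)$. All interpolants take values in the set of
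$f\in BV(\Omega;[0,1])$ with mass $m_0$ and $|\nabla f|(\Omega)\leq E[\chi_0]$.
This set is compact in $L^1$, and on it the topologies of $L^1$ and $\Hm$ agree.
By the Arzel\`a--Ascoli theorem, along a subsequence all three converge in $L^1$,
uniformly in time, to the same continuous curve $\chi$ in $\M$, with
$\chi(0)=\chi_0$.

Fix any such limit. By (D1), (D2), \eqref{eq:multiplier} and Helly's theorem, along
a further subsequence $u^h\wkto u$ and $w^h\wkto w$ in $L^2(0,T_*;H^1(\Omega))$,
and $\En^h\to\En$ pointwise. Then $\p_t\chi=\Delta_Nu$. Any cluster point of
$\mu_{\bar\chi^h(t)}$ is a lift of $\chi(t)$ with energy $\En(t)$, so
$\En(t)\geq E[\chi(t)]$ by~\eqref{eq:defect}. Sum (D2) over the grid intervals
contained in $[S,T]$, and use the monotonicity of $\En^h$ and weak lower
semicontinuity. This yields, for all $0\leq S<T\leq T_*$,
\begin{equation}\label{eq:prelim}
\En(T)+\frac12\int_S^T\|\nabla u\|_{L^2}^2+\|\nabla w\|_{L^2}^2\,dt\leq\En(S).
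\end{equation}

\textit{Step 2: Integral lifts at fixed times.}
By Fatou's lemma, $\ell(t):=\liminf_h\|w^h(t)\|_{H^1}$ is finite for a.e.\ $t$.
For such $t$, consider the cluster points of $\mu_{\bar\chi^h(t)}$ along those $h$
with $\|w^h(t)\|_{H^1}\leq\ell(t)+1$. They form a nonempty closed subset of a
compact metrizable space, which depends measurably on $t$. Let $\mu_t$ be a
measurable selection, given by the Kuratowski--Ryll-Nardzewski theorem. At the
remaining times let $\mu_t:=\mu_{\chi(t)}$.

Let $\ell(t)<\infty$. By Lemma~\ref{lem:discrete} and (D1),
Proposition~\ref{prop:static} applies along a subsequence depending on $t$. It
shows that $\mu_t$ is an integral lift with the asserted parity, that
$E[\mu_t]=\En(t)$, that $H_{\chi(t)}$ exists, and that
$(\theta_t-1)H_{\chi(t)}=0$ on $\Gamma_{\chi(t)}$. Together with
Proposition~\ref{prop:trace}, it gives item~ii) of Definition~\ref{def:sol}.
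Since $H_{\chi(t)}$ depends only on $\chi(t)$, Proposition~\ref{prop:static} also
shows:
\begin{equation}\label{eq:cluster}
\begin{gathered}
\text{every weak subsequential limit in $H^1$ of $u^h(t)$ or of $w^h(t)$}\\
\text{equals $H_{\chi(t)}$ a.e.\ on $\Gamma_{\chi(t)}$.}
\end{gathered}
\end{equation}

\textit{Step 3: Traces of the limit potentials.}
Let $(v^h,v)$ be either $(u^h,u)$ or $(w^h,w)$. For $N\in\mathbb N$ let $a^h_N$ be
the indicator of $\{t\colon\|v^h(t)\|_{H^1}\leq N\}$. Along a subsequence,
$(a^h_Nv^h,a^h_N)\wkto(v_N,a_N)$ in $L^2(0,T_*;H^1\times\R)$. If $\ell(t)<\infty$,
the trace map $H^1\to L^1(|\nabla\chi(t)|)$ is compact by~\eqref{eq:trace1}. Thus
\eqref{eq:cluster} implies
\[
a^h_N(t)\big(v^h(t)-H_{\chi(t)}\big)\to0\quad\text{in }L^1(|\nabla\chi(t)|).
\]
By Mazur's lemma, suitable convex combinations of the tails of
$(a^h_Nv^h,a^h_N)$ converge in $H^1\times\R$ for a.e.\ $t$. Hence
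$v_N(t)=a_N(t)H_{\chi(t)}$ on $\Gamma_{\chi(t)}$ for a.e.\ $t$. Chebyshev's
inequality and lower semicontinuity give
\[
\|v-v_N\|_{L^1(0,T_*;H^1)}+\|1-a_N\|_{L^1(0,T_*)}\leq C/N .
\]
Letting $N\to\infty$ along a subsequence, we find that for a.e.\ $t$
\[
u(t)=H_{\chi(t)}=w(t)\quad\text{a.e.\ on }\Gamma_{\chi(t)} .
\]
By~\eqref{eq:firstvar} and an integration by parts, $\mu_t$ satisfies~\eqref{eq:GT}
with each of the potentials $u(t)$ and $w(t)$. This proves i) and ii). Item~iv)
follows from~\eqref{eq:traces} with $\phi=u(t)$ and~\eqref{eq:multiplier}.

\textit{Step 4: The sharp dissipation inequality.}
If a lift $\mu$ of $\chi$ satisfies~\eqref{eq:GT} with potential $v$, then
$\delta\mu(B)=(B\cdot\nabla\chi,\Delta_Nv)_{\Hm}$ for $B\in\mathcal S_\chi$. So
$|\p E[\mu]|_{\mathcal V_\chi}$ is the norm of the orthogonal projection of
$\Delta_Nv$ onto $\mathcal V_\chi$. By Lemma~\ref{lem:velocity},
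$\Delta_Nu(t)=\p_t\chi(t)$ already lies in $\mathcal V_{\chi(t)}$ for a.e.\ $t$.
Taking first $v=u(t)$ and then $v=w(t)$, we obtain
\[
\|\p_t\chi(t)\|_{\Hm}=\|\nabla u(t)\|_{L^2}
=|\p E[\mu_t]|_{\mathcal V_{\chi(t)}}\leq\|\nabla w(t)\|_{L^2}.
\]
Now~\eqref{eq:prelim} gives~\eqref{eq:EDI}, and with it item~iii) of both the
theorem and Definition~\ref{def:sol}.

\textit{Step 5: $BV$~solutions and Remark~\ref{rem:average}.}
By monotonicity, the time integrals of $E[\chi^h]$ and $\En^h$ differ by $O(h)$.
Convergence of the energies therefore implies $\En(t)=E[\chi(t)]$, and hence
$\mu_t=\mu_{\chi(t)}$, for a.e.\ $t$.

Finally, a weak-$*$ limit of $dt\otimes\mu_{\bar\chi^h(t)}$ has time marginal
$\En(t)\,dt$. It thus has the form $dt\otimes\bar\mu_t$ with
$E[\bar\mu_t]=\En(t)$. The identities~\eqref{eq:lift} and~\eqref{eq:GT},
integrated against test functions in time, pass to the limit. So for a.e.\ $t$,
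$\bar\mu_t$ is a lift of $\chi(t)$ that satisfies~\eqref{eq:GT} with potential
$w(t)$, just as $\mu_t$ does. \qed

\subsection{Proofs of the further properties}\label{sub:proofs}
We recall two trace inequalities for a measure $\nu$ on $\R^d$ with
$\nu(B_r(x))\leq Cr^{d-1}$ for all balls. The Meyers--Ziemer
inequality~\cite{MZ} states that $\|f\|_{L^1(\nu)}\leq C\|\nabla f\|_{L^1}$ for
$f\in C^1_c(\R^d)$. Applied to $f=|\phi|^a$ with $a\geq2$, it gives
\begin{equation}\label{eq:MZ}
\|\phi\|_{L^a(\nu)}^a\leq C\|\phi\|_{L^{2a-2}}^{a-1}\|\nabla\phi\|_{L^2}.
\end{equation}
Adams' inequality~\cite[Theorem~7.2.2]{AH} for the Riesz potential
$I_\beta f:=|\cdot|^{\beta-d}*f$ states that
\begin{equation}\label{eq:Adams}
\|I_\beta f\|_{L^q(\nu)}\leq C\|f\|_{L^b}\qquad\text{if }1<b<q<\infty
\text{ and }\frac{d-1}q=\frac db-\beta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
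By density and Fatou's lemma we may take $\phi$ smooth. We extend $\phi$ and $w$ to
$\R^d$, with support in a fixed ball and comparable $L^2$ and $H^1$ norms.

\textit{Step 1: A weighted surface measure.}
For $R\leq R_0$ define
\begin{align*}
\Theta(R)&:=\sup\big\{\rho^{1-d}|\mu|(B_\rho(z))\colon z\in\overline\Omega,\
\rho\geq R\big\}\leq R^{1-d}K,\\
G_R(z)&:=K+\Theta(R)+\int_{B_{12R}(z)}\frac{|w(x)|}{|x-z|^{d-1}}
+\frac{|\nabla w(x)|}{|x-z|^{d-2}}\,dx .
\end{align*}
We have
\begin{equation}\label{eq:density}
|\mu|(B_r(z))\leq Cr^{d-1}G_R(z)\qquad\text{for all }z\in\overline\Omega,\ r>0 .
\end{equation}
For $r\geq R$ this is clear. For $r\leq R$ it follows by testing~\eqref{eq:GT} with
the field of Lemma~\ref{lem:field}.

The integral in $G_R$ is at most $CI_1(|w|+|\nabla w|)$. This is the potential of a
compactly supported $L^2$ function, so it is finite $\Hd$-a.e. Hence
$|\nabla\chi|=G_R\nu_R$ with $\nu_R:=G_R^{-1}|\nabla\chi|$. For every
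$z\in B_r(x)\cap\Omega$ we have $B_r(x)\subset B_{2r}(z)$. Thus~\eqref{eq:density}
gives $|\nabla\chi|(B_r(x))\leq Cr^{d-1}\inf_{B_r(x)\cap\Omega}G_R$, and so
\[
\nu_R(B_r(x))\leq C(\Omega)r^{d-1}\qquad\text{for all }x\in\R^d,\ r>0 .
\]

\textit{Step 2: Integrability of the weight.}
Let $G:=G_{R_0}$ and $\nu:=\nu_{R_0}$, and note that $\nu(\R^d)\leq C$. We claim
that
\[
\|G\|_{L^q(\nu)}\leq CK\quad\text{for}\quad
\begin{cases}
q=\infty&\text{if }d\leq3,\\
\text{every }q<\infty&\text{if }d=4,\\
q=\frac{2(d-1)}{d-4}&\text{if }d\geq5 .
\end{cases}
\]
For $d\leq3$ this follows from H\"older's inequality and $H^1\subset L^6$. For
$d\geq4$ use $G\leq CK+I_1|w|+I_2|\nabla w|$ and~\eqref{eq:Adams}. If $d\geq5$,
take $(\beta,b)=(1,\frac{2d}{d-2})$ and $(2,2)$. If $d=4$ and $q\geq3$, take
$(\beta,b)=(1,\frac{4q}{q+3})$ and $(2,\frac{4q}{2q+3})$; these values of $b$ are
below $4$ and $2$, respectively.

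In particular $\|G\|_{L^2(\nu)}\leq CK$, and the Cauchy--Schwarz inequality
and~\eqref{eq:MZ} with $a=2$ give~\eqref{eq:trace1}. By density we may from now on
write~\eqref{eq:GT} as
\begin{equation}\label{eq:GTtrace}
\delta\mu(B)=-\int_\Omega w\,n_\chi\cdot B\,d|\nabla\chi| .
\end{equation}
Next, with $q'$ the conjugate exponent of $q$,
\[
\int_\Omega|\phi|^s\,d|\nabla\chi|\leq\|G\|_{L^q(\nu)}\|\phi\|_{L^{sq'}(\nu)}^s .
\]
By~\eqref{eq:MZ} and Sobolev's inequality, $\|\phi\|_{L^a(\nu)}\leq C\|\phi\|_{H^1}$
for all finite $a\leq\frac{2(d-1)}{d-2}$. For $d\geq5$ we have
$q'=\frac{2(d-1)}{d+2}$, so $s_dq'=\frac{2(d-1)}{d-2}$. This
proves~\eqref{eq:traces} unless $(d,s)=(4,3)$.

\textit{Step 3: The endpoint for $d=4$.}
We show that $\Theta$ is bounded. Let $z\in\overline\Omega$ and $\rho\leq R_0$.
Apply~\eqref{eq:Adams} with $q=3$ to the restrictions of $|w|$ and $|\nabla w|$ to
$B_{13\rho}(z)$. By H\"older's inequality and $H^1\subset L^4$,
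\begin{align*}
\|G_\rho\|_{L^3(\nu_\rho\llcorner B_\rho(z))}
&\leq C\rho(K+\Theta(\rho))+C\|w\|_{L^2(B_{13\rho}(z))}
+C\|\nabla w\|_{L^{4/3}(B_{13\rho}(z))}\\
&\leq C\rho(K+\Theta(\rho)).
\end{align*}
Since $\|f\|_{L^3(\nu_\rho)}\leq C\|\nabla f\|_{L^2}$, we deduce that
\begin{equation}\label{eq:local}
\int f^2\,d|\nabla\chi|\leq C\rho(K+\Theta(\rho))\|\nabla f\|_{L^2}^2
\qquad\text{for }f\in H^1_0(B_\rho(z)).
\end{equation}

Let $r\leq R\leq R_0/48$, and test~\eqref{eq:GTtrace} with the field $\Phi$ of
Lemma~\ref{lem:field}. As $\mu$ is integral, $p=\pm n_\chi$ and $\theta\geq1$ over
$\Gamma_\chi$. Hence
$\int\varrho(\Phi\cdot p)^2\,d\mu\geq\int\varrho(\Phi\cdot n_\chi)^2\,d|\nabla\chi|$,
and Young's inequality gives
\[
r^{-3}|\mu|(B_r(z))\leq CR^{-3}K+C\int_{B_{12R}(z)}\frac{w^2}\varrho\,d|\nabla\chi| .
\]
Cover $B_{12R}(z)$ by $B_r(z)$ and the annuli
$B_{2^jr}(z)\setminus B_{2^{j-1}r}(z)$ with $j\geq1$ and $2^{j-1}r<12R$. Take
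cutoffs $\eta_j$, $j\geq0$, that equal one on these sets, have boundedly
overlapping supports in $B_{2^{j+1}r}(z)$, and satisfy
$|\nabla\eta_j|\leq C/(2^jr)$. Applying~\eqref{eq:local} to $\eta_jw$ and summing,
we bound the last integral by $C\epsilon(R)(K+\Theta(r))$, where
\[
\epsilon(R):=\sup_z\int_{B_{48R}(z)}|\nabla w|^2+\frac{w^2}{|x-z|^2}\,dx .
\]
By Hardy's inequality in $\R^4$ and the density of smooth functions,
$\epsilon(R)\to0$ as $R\to0$. Taking the supremum over $z$ and over all radii
larger than or equal to $r$, we obtain
\[
\Theta(r)\leq CR^{-3}K+C\epsilon(R)(K+\Theta(r)).
\]
Fix $R$ with $C\epsilon(R)\leq\frac12$. Since $\Theta(r)$ is finite, it follows that
$\Theta(r)\leq CR^{-3}K$ for all $r$. Now~\eqref{eq:MZ} with $a=3$ applies directly
to $R^3K^{-1}|\nabla\chi|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
\textit{Step 1: Integrality and reduction.}
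The identities~\eqref{eq:lift} and~\eqref{eq:GT} pass to the limit. Let $V_k$ and
$V$ be the unoriented varifolds in $\Omega$ induced by $\mu_{\chi_k}$ and $\mu$,
and let $A:=\{\chi=1\}$. Fix $s\in(1,s_d)$. By Proposition~\ref{prop:trace}
and~\eqref{eq:GTtrace}, $V_k$ has mean curvature vector $w_kn_{\chi_k}$, and
\begin{equation}\label{eq:uniform}
\sup_k\int_\Omega|w_k|^s\,d|\nabla\chi_k|<\infty .
\end{equation}
By Allard's compactness theorem~\cite[Theorem~6.4]{Allard}, $V$ is integral.
White's theorem~\cite{White} says that, under Allard's hypotheses, the mod~$2$
chains of $V_k$ converge to that of $V$ provided their boundaries converge. Here
the boundaries vanish and the chains converge to $\p A$, which gives the parity of
$\theta$.

Proposition~\ref{prop:trace} now applies to $\mu$, and~\eqref{eq:GTtrace} shows
that $H_\chi=w/\theta$. It remains to prove that $H_\chi=w$. We show that
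$H_\chi\leq w$. The argument takes place inside $\Omega$ and applies equally to
$(\Omega\setminus A_k,-w_k)$, which gives the reverse inequality.

Suppose that $Z:=\{x\in\Gamma_\chi\colon H_\chi>w>-N\}$ has positive $\Hd$-measure
for some $N$. Pass to a subsequence such that $\sum_k\|\chi_k-\chi\|_{L^1}<\infty$
and $|w_k||\nabla\chi_k|$ converges weakly-$*$ to a measure $\lambda$. By standard
density theorems, $\Hd$-a.e.\ point of $Z$ has the following properties once it is
translated to the origin. With $n_0:=n_\chi(0)$, the measure $\|V\|$ has the
approximate tangent plane $n_0^\perp$ at $0$, and
\begin{equation}\label{eq:point}
\|V\|(B_r\setminus Z)=o(r^{d-1}),\qquad\lambda(\overline B_r)=O(r^{d-1}).
\end{equation}
Fix such a point. The blow-ups of $A$ converge to $\{x\cdot n_0>0\}$. By Fubini's
theorem there is a sequence of radii $r\downarrow0$ with $\|V\|(\p B_r)=0$ and
\begin{equation}\label{eq:radii}
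\lim_k\int_{\p B_r}|\chi_k-\chi|\,d\Hd=0,\qquad
\int_{\p B_r\cap\{x\cdot n_0>0\}}(1-\chi)\,d\Hd=o(r^{d-1}).
\end{equation}
Here sets are represented by their points of density one. From now on $r$ belongs
to this sequence, and $o(\cdot)$ refers to $r\to0$.

\textit{Step 2: An obstacle problem.}
For fixed $r$, let $F_k$ minimize
\[
P(F;\Omega)+r^{-1}|F\setminus A_k|\qquad\text{among all }F\text{ with }
A_k\subset F\subset A_k\cup B_r .
\]
Let $n_k$ be the inner normal of $F_k$, and let $\omega_{d-1}$ be the volume of the
unit ball in $\R^{d-1}$. We compare $F_k$ with $A_k\cup D$, where
$D:=\{x\in B_r\colon x\cdot n_0>-\varepsilon r\}$. We have
\[
P(A_k\cup D;\overline B_r)\leq|\nabla\chi_k|(\overline B_r\setminus D)
+\int_{\p D}(1-\chi_k)\,d\Hd .
\]
The set $\overline B_r\setminus D$ is compact, and its rescaling to unit size is
null for $\Hd\llcorner n_0^\perp$. So the upper limit in $k$ of the first term is
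at most $\|V\|(\overline B_r\setminus D)=o(r^{d-1})$. By~\eqref{eq:radii}, that of
the second term is at most $(\omega_{d-1}+C\varepsilon+o(1))r^{d-1}$. Also
$|D\setminus A|\leq(C\varepsilon+o(1))r^d$. Since $\varepsilon>0$ is arbitrary,
\begin{equation}\label{eq:upper}
\limsup_k\big(P(F_k;\overline B_r)+r^{-1}|F_k\setminus A_k|\big)
\leq(\omega_{d-1}+o(1))r^{d-1}.
\end{equation}
On the other hand, $\chi_{F_k}-\chi_k$ vanishes outside $\overline B_r$. Hence
\[
\nabla\chi_{F_k}(\overline B_r)=\nabla\chi_k(\overline B_r)
\xrightarrow{k\to\infty}\nabla\chi(\overline B_r)=(\omega_{d-1}n_0+o(1))r^{d-1}.
\]
Subtract the $n_0$-component of this from~\eqref{eq:upper}. For the excess
$X_k:=\int_{\overline B_r}(1-n_k\cdot n_0)\,d|\nabla\chi_{F_k}|$ we obtain
\begin{equation}\label{eq:excess}
\limsup_k\big(X_k+r^{-1}|F_k\setminus A_k|\big)=o(r^{d-1}).
\end{equation}

\textit{Step 3: Most of $\p^*F_k$ touches the obstacle.}
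Let $\Lambda_k$ be the constant in the almost minimality of $A_k$. If
$G\triangle F_k$ is compactly contained in $B_r$ and has sufficiently small
diameter, then
\begin{align*}
P(F_k;\Omega)&\leq P(G\cup A_k;\Omega)+r^{-1}|G\triangle F_k|,\\
P(A_k;\Omega)&\leq P(G\cap A_k;\Omega)+\Lambda_k|G\triangle F_k| .
\end{align*}
Adding these and using the submodularity of the perimeter shows that $F_k$ is
almost minimizing in $B_r$. So the first variation in $B_r$ of the unit density
varifold $W_k$ of $\p^*F_k$ is given by a bounded mean curvature vector, with no
singular part. We claim that this vector is $a_kn_k$, where $\Hd$-a.e.
\begin{equation}\label{eq:ak}
a_k=w_k\ \text{ on }\p^*F_k\cap\p^*A_k,\qquad
a_k=-r^{-1}\ \text{ on }\p^*F_k\setminus\p^*A_k .
\end{equation}
On the first set this follows from locality, as $A_k\subset F_k$ forces
$n_k=n_{\chi_k}$ there. For the second, almost minimality gives
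$\Hd(\Omega\cap\supp|\nabla\chi_k|\setminus\p^*A_k)=0$; see
\cite[Theorem~21.11]{Maggi}. Near a point of
$B_r\cap\p^*F_k\setminus\supp|\nabla\chi_k|$ we have $\chi_k=0$. The constraint is
inactive there, and~\eqref{eq:ak} is the Euler--Lagrange equation.

Let $\sigma_k:=\Hd\llcorner(B_r\cap\p^*F_k\setminus\p^*A_k)$. Take
$\zeta\in C^1_c(B_r;[0,1])$ with $\zeta=1$ on $B_{r/2}$ and $|\nabla\zeta|\leq4/r$.
Testing $\delta W_k$ with $\zeta n_0$ gives
\[
\int\nabla\zeta\cdot\big(n_0-(n_0\cdot n_k)n_k\big)\,d\|W_k\|
=-\int a_k\zeta\,n_0\cdot n_k\,d\|W_k\| .
\]
Since $|n_0-(n_0\cdot n_k)n_k|^2\leq2(1-n_0\cdot n_k)$, it follows
from~\eqref{eq:ak} that
\[
\sigma_k(B_{r/2})\leq X_k+C\big(P(F_k;B_r)X_k\big)^{1/2}
+r\int_{B_r}|w_k|\,d|\nabla\chi_k| .
\]
By~\eqref{eq:point}, \eqref{eq:upper} and~\eqref{eq:excess},
\begin{equation}\label{eq:free}
\limsup_k\sigma_k(B_{r/2})=o(r^{d-1}).
\end{equation}

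\textit{Step 4: A sheet of multiplicity one through $Z$.}
For fixed $r$, the integrals $\int|a_k|^s\,d\|W_k\|$ are bounded
by~\eqref{eq:uniform} and~\eqref{eq:ak}. Along a subsequence,
$F_k\to F\supset A$ in $L^1$, $\sigma_k\to\sigma$ weakly-$*$, and $W_k\to W$. By
Allard's theorem, $W$ is an integral varifold in $B_r$ of bounded first variation.
Denote its multiplicity by $\theta_W$. In $B_r$ we have
\[
|\nabla\chi_F|\leq\|W\|\leq\|V\|+\sigma .
\]
By~\eqref{eq:excess}, the sets $r^{-1}F$ converge in $L^1(B_1)$ to a half-space as
$r\to0$. Lower semicontinuity gives
$P(F;B_{\tau r})\geq(\omega_{d-1}-o(1))(\tau r)^{d-1}$ for $\tau\in\{\frac12,1\}$.
Using~\eqref{eq:upper} in the first line below, and~\eqref{eq:point}
and~\eqref{eq:free} in the second, we get
\begin{align*}
\Hd(B_r\cap\p^*F\cap\{\theta_W\geq2\})&\leq\|W\|(B_r)-P(F;B_r)=o(r^{d-1}),\\
\Hd(B_{r/2}\cap\p^*F\setminus Z)&\leq\|V\|(B_r\setminus Z)+\sigma(B_{r/2})
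=o(r^{d-1}).
\end{align*}
We may therefore fix $r<1/N$ such that
\[
Z':=Z\cap B_r\cap\p^*F\cap\{\theta_W=1\}
\]
has positive $\Hd$-measure. On $Z'$ the inner normal of $F$ is $n_\chi$, because
$A\subset F$.

\textit{Step 5: Comparison of the curvatures.}
Let $\gamma_k$ be the image of $\|W_k\|$ under $x\mapsto(x,n_k(x),a_k(x))$. Its
$s$-th moments in the last variable are bounded, and $s>1$. So a subsequence
converges weakly-$*$ to $\gamma=\|W\|\otimes\gamma_x$, with probability measures
$\gamma_x$ on $\Sph\times\R$, and
\[
\nabla\chi_F=\Big(\int p\,d\gamma_x(p,a)\Big)\|W\|,\qquad
\mathbf H_W(x)=\int a\,p\,d\gamma_x(p,a).
\]
At a.e.\ $x\in Z'$ the first integral is the unit vector $n_\chi(x)$. This forces
$p=n_\chi(x)$ for $\gamma_x$-a.e.\ $(p,a)$. By locality,
\begin{equation}\label{eq:mean}
H_\chi(x)=\mathbf H_W(x)\cdot n_\chi(x)=\int a\,d\gamma_x
\qquad\text{for a.e.\ }x\in Z'.
\end{equation}
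For $\phi\in C^1(\overline\Omega)$, \eqref{eq:ak} and~\eqref{eq:trace1} give
\[
\int\big(a-\max\{\phi(x),-r^{-1}\}\big)_+\,d\gamma_k
\leq\int_\Omega|w_k-\phi|\,d|\nabla\chi_k|
\leq C\|w_k-\phi\|_{L^2}^{1/2}\|w_k-\phi\|_{H^1}^{1/2}.
\]
Let $k\to\infty$, using that $w_k\to w$ in $L^2$. Then let $\phi\to w$ in $H^1$ and
$\Hd$-a.e. By Fatou's lemma, $a\leq\max\{w(x),-r^{-1}\}$ holds $\gamma$-a.e. On
$Z'$ we have $w>-N>-r^{-1}$, so~\eqref{eq:mean} gives $H_\chi\leq w$ a.e.\ on $Z'$.
This contradicts $Z'\subset Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
Write $\chi=\chi(t)$, and let $\phi\in H^1(\Omega)$ annihilate $\mathcal V_\chi$.
It suffices to show that $\langle\p_t\chi(t),\phi\rangle=0$. On tangential fields,
the functional $B\mapsto\int\chi\nabla\cdot(\phi B)\,dx$ vanishes on the kernel of
$B\mapsto\int\chi\nabla\cdot B\,dx$, so it is a multiple of the latter. After
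subtracting a constant from $\phi$, it vanishes identically. This means that
$\chi\phi\in H^1(\Omega)$, with gradient $\chi\nabla\phi$. Thus $\phi$ is a linear
combination of the four nonnegative $H^1$ functions $(\chi\phi)_\pm$ and
$((1-\chi)\phi)_\pm$.

Let $\psi$ be one of them. Since $0\leq\chi(t')\leq1$, the function
$t'\mapsto\int\chi(t')\psi\,dx$ has a maximum at $t$ in the first two cases and a
minimum at $t$ in the other two. By conservation of mass, its derivative at $t$ is
$\langle\p_t\chi(t),\psi\rangle$, which therefore vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\textit{Case $d\geq5$.}
For large $j$ let $\rho_j:=2^{-j}$ and $\lambda_j:=j^{-1}\rho_j^{1-d/2}$, so that
$\lambda_j\rho_j\to\infty$. Choose disjoint balls $B_{2\rho_j}(x_j)$ in a compact
subset of $\Omega$, and standard cutoffs $\eta_j$ supported in them with $\eta_j=1$
on $B_{\rho_j}(x_j)$. Then $w:=\sum_j\lambda_j\eta_j$ lies in $H^1$, because
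$\sum_j\lambda_j^2\rho_j^{d-2}=\sum_jj^{-2}$.

In each $B_{\rho_j}(x_j)$ place balls of radius $(d-1)/\lambda_j$ with disjoint
closures, in number comparable to $(\lambda_j\rho_j)^d$. Let $\chi$ be the
indicator of the union of all these balls. Its perimeter is comparable to
$\sum_j\lambda_j\rho_j^d<\infty$. Each sphere has mean curvature $w$,
so~\eqref{eq:GT} holds. Finally, $\int|H_\chi|^s\,d|\nabla\chi|$ is comparable to
\[
\sum_j\lambda_j^{s+1}\rho_j^d=\sum_jj^{-s-1}\rho_j^{\,d-(s+1)(d-2)/2},
\]
which diverges for $s>\frac{d+2}{d-2}$.

\textit{Case $d\in\{3,4\}$.}
Here $s_d=\frac{2(d-1)}{d-2}$. Assume $0\in\Omega$. For small $\rho$ put
$b(\rho):=\rho^{2-d/2}|\log\rho|^{-2}$, and define $f$ by $f(0)=0$ and
$f'/\sqrt{1+f'^2}=b$. Let $\{\chi=1\}\Subset\Omega$ agree with $\{x_d>f(|x'|)\}$
near $0$ and be smooth elsewhere. Near $0$ its mean curvature is $H(|x'|)$, where
\[
H(\rho)=b'(\rho)+(d-2)\frac{b(\rho)}\rho\sim\frac d2\rho^{1-d/2}|\log\rho|^{-2}.
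\]
The origin does not contribute to the first variation, since the boundary term on
$\p B_\rho$ is $O(\rho^{d-2})$. Near $0$ set $w(x):=H(|x'|)\eta(x_d/|x'|)$, where
$\eta\in C_c^\infty(\R)$ equals one on $[-1,1]$. Extend $w$ smoothly so that it
equals the mean curvature on the whole interface. Then~\eqref{eq:GT} holds, and
$w\in H^1$ because $|\nabla w|\leq C|x|^{-d/2}|\log|x||^{-2}$ near $0$. On the
other hand, $H(\rho)^s\rho^{d-2}$ is not integrable at $0$ for $s>s_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:defect}]
Take a solution from Theorem~\ref{thm:main}. If $\En(t)-E[\chi(t)]>\varepsilon$ for
some $t<T_*$, let $\tau$ be the infimum of these times. The function $\En$ is
non-increasing, and $t\mapsto E[\chi(t)]$ is lower semicontinuous. Hence
\[
E[\chi(\tau)]\leq\En(\tau)-\varepsilon\leq E[\chi_0]-\varepsilon .
\]
From time $\tau$ on, replace the solution by one from Theorem~\ref{thm:main} with
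initial datum $\chi(\tau)$. This lowers $\En(\tau)$, so~\eqref{eq:EDI} persists,
as do all the other properties. Repeat the procedure with the new piece. Each
restart lowers the initial energy by at least $\varepsilon$, so the procedure
stops after at most $E[\chi_0]/\varepsilon$ restarts. This proves the first
inequality.

As $\mu_t$ is integral, the unoriented varifolds of $\mu_t$ and $\mu_{\chi(t)}$
differ in $\Omega$ by a nonnegative measure, whose mass is at most $\varepsilon$
by~\eqref{eq:defect}. On $\p\Omega$ they differ in total variation by at most
$2\varepsilon/(1-\cos\alpha)$, by~\eqref{eq:compat} and~\eqref{eq:defect}. The
second inequality now follows from~\eqref{eq:GT}.
\end{proof}

\end{document}
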